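# Private Hypothesis Selection with Factor Two by Betting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ candidate densities and a sample from an unknown density $p$, hypothesis selection asks for an estimate whose total variation error is at most a constant factor times that of the best candidate, plus $\alpha$. Without privacy, the optimal factor is $2$. Known differentially private learners with a logarithmic, domain-independent sample size stop at $3$. We construct an $(\varepsilon,\delta)$-private learner with factor $2$ and determine the cost of this factor. At constant confidence, the sample complexity is
$$\frac{\log n}{\alpha^2}+\frac{\log n}{\alpha^{3/2}\varepsilon},$$
up to constants and a factor $\sqrt{\log(1/\alpha)\log(1/\delta)}$ in the second term. Factor $3$ has privacy cost only $\log n/(\alpha\varepsilon)$, so privacy separates two guarantees that are otherwise equally expensive. The learner gives each candidate a bettor, who stakes on a predictable witness function against the current estimate. The same construction attains factor $2$ under local privacy with the optimal $O(n/(\alpha^2\varepsilon^2))$ users. A variant attains the exponent $3/2$ under pure privacy when $\varepsilon\le\alpha$.

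## 1 Introduction

*Hypothesis selection* is a basic step in density estimation. We are given densities $\mathcal Q=\{q_1,\dots,q_n\}$ and i.i.d. observations from a density $p$ that need not belong to $\mathcal Q$. We want an estimate $\hat g$ whose error $\mathrm{TV}(p,\hat g)$ is comparable to
$$\mathrm{opt}=\min_i \mathrm{TV}(p,q_i).$$
If the sample size may not depend on the domain, the best multiple of $\mathrm{opt}$ is $3$ for learners that return a member of $\mathcal Q$, and $2$ for unrestricted learners. Both factors can be attained, with additive error $\alpha$, from $O(\log n/\alpha^2)$ observations.

Many differentially private density estimators call hypothesis selection as a subroutine and inherit its factor. In the private setting, factor $3$ is well understood, but factor $2$ is not. We look for a private learner with three properties:

- **(P1)** It has factor exactly $2$, without knowing $\mathrm{opt}$.
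- **(P2)** Its sample size does not depend on the domain and has the optimal dependence on $n$.
- **(P3)** Its sample size has the optimal exponents in the accuracy and privacy parameters.

To our knowledge, no earlier private learner has both (P1) and (P2). We obtain all three, in the central model and in the local model.

### 1.1 Witness functions, wealth and regret

Our starting point is the two-sample test of Shekhar and Ramdas (2021). A distance with a variational representation has a *witness function* that exposes the difference between two distributions. The witness is unknown, so they choose a substitute from past data and bet on it with the next observation. Predictability of the substitute gives a martingale, and the regret of the strategy that chooses it controls the power of the test.

We apply this idea to estimation. A forecaster publishes a density $g_t$. For each $i$, a bettor compares fresh data with $g_t$, using a witness built from $g_t$ and $q_i$. The name of one bettor is released, and the forecaster moves to counter that bettor. Since the witnesses are predictable, a martingale bounds the effect of adaptivity. Since only names are released, privacy is easy to track.

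### 1.2 Overview of Results

All densities are taken with respect to a known $\sigma$-finite measure $\mu$, which we may assume is a probability measure. We write $\langle u,f\rangle=\int uf\,d\mu$ and $\mathrm{TV}(u,v)=\int(u-v)_+\,d\mu$, and we identify a density with its distribution. Throughout, $n\ge2$, $\alpha,\beta\in(0,1/2]$, $\zeta\in[0,1]$, $\varepsilon\in(0,1]$ and $\delta\in[0,1/2]$. Hidden constants are absolute.

**Definition 1 (private accurate learner).** A learner is *$(\zeta,\alpha,\beta)$-accurate* if, for every $p$, its output satisfies
$$\mathrm{TV}(p,\hat g)\le(2+\zeta)\,\mathrm{opt}+\alpha$$
with probability at least $1-\beta$. It is *$(\varepsilon,\delta)$-private* if $\mathbb P_S(\hat g\in A)\le e^\varepsilon\,\mathbb P_{S'}(\hat g\in A)+\delta$ for all events $A$ and all samples $S,S'$ that differ in one entry.

The main case is $\zeta=0$. Our bounds depend on $\zeta$ through
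$$a=\zeta+\sqrt\alpha .$$

**General learner.** Section 2 defines a game and bounds the estimation error by a regret (Theorem 1).

**Instances.** Section 3 treats local privacy, which is the simpler instance. Factor $2$ is attained with $O(n\log(1/\beta)/(\alpha^2\varepsilon^2))$ users (Proposition 1).

Section 4 contains the main result. For small constant $\beta$, the sample complexity $m^*$ in the central model satisfies
$$\frac{\log n}{\alpha^2}+\frac{\log n}{a\alpha\varepsilon}\ \lesssim\ m^*\ \lesssim\ \frac{\log n}{\alpha^2}+\frac{\log n}{a\alpha\varepsilon}\sqrt{\log\tfrac1\alpha\,\log\tfrac1\delta}.$$
The upper bound is Theorem 2. The lower bound, with its range of parameters, is Theorem 3.

**Generalization.** Section 5 gives two learners with $\delta=0$.

### 1.3 Related Work

Yatracos (1985) obtained factor $3$ with $O(\log n/\alpha^2)$ observations. Chan et al. (2014) showed that no factor below $2$ is possible. Bousquet, Kane and Moran (2019) attained factor $2$ by querying adaptively chosen witnesses. Bousquet et al. (2021) made the sample size nearly optimal, and Kale, Shaeiri and Talwar (2026) made it optimal. Aamand et al. (2026) showed that mixtures of the candidates cannot beat $3-2/n$. We claim nothing new for the non-private problem.

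Bun et al. (2019) introduced private hypothesis selection. Aden-Ali, Ashtiani and Kamath (2021) obtained factor $3$ with $O(\log n/\alpha^2+\log n/(\alpha\varepsilon))$ observations. Aliakbarpour et al. (2025) obtained factor $3$ in nearly linear time. The learners of Bousquet et al. use only statistical queries and can be privatized by generic methods, but the resulting sample size depends polynomially on $n$ or depends on the domain. Afzali et al. (2026) give general conversions from non-private to private distribution learners. Our concern is the exact factor and its cost.

In the local model, Gopi et al. (2020) showed that $\Omega(n/(\alpha^2\varepsilon^2))$ users are needed. Pour, Ashtiani and Asoodeh (2024) matched this bound with factor $9$, using few rounds of interaction. We reduce the factor to $2$, using one round per user.

Several of our tools are borrowed.

- Updating a public estimate along a privately selected query is the scheme of Hardt and Rothblum (2010) and Hardt, Ligett and McSherry (2012).
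- González, Guzmán and Paquette (2024) release samples from exponential weights trained on fresh batches.
- The $\sinh$ link is that of Ghai, Hazan and Singer (2020).
- The lower bound combines the hidden perturbations of Chan et al. (2014) with fingerprinting (Bun, Ullman and Vadhan, 2014), in the score form of Cai, Wang and Zhang (2023).

## 2 General Learner

### 2.1 Construction of the Learner

The usual witness for $\mathrm{TV}(q,g)$ is $\mathbf 1\{q>g\}$. We use a larger one. For numbers $g,q\ge0$, let
$$\varphi(g,q)=\begin{cases}2-g/q,& g<q,\\ 2,& g=q=0,\\ 0,&\text{otherwise.}\end{cases}$$
This function takes values in $[0,2]$ and is nondecreasing in $q$.

**Lemma 1.** *For densities $p,q,g$, and $f=\varphi(g,q)$,*
$$\mathrm{TV}(p,g)\le2\,\mathrm{TV}(p,q)+\langle p-g,f\rangle-\mathrm{TV}(q,g)^2,\tag{1}$$
$$\mathrm{TV}(q,g)\le2\,\mathrm{TV}(p,q)+\langle p-g,f\rangle.\tag{2}$$

The quantity $\langle p-g,f\rangle$ is the mean payoff of a bet on $f(X)-\langle g,f\rangle$. By (1), $g$ has factor $2$ as soon as the best candidate's bet is unprofitable.

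**Definition 2 (forecaster).** The inputs are:

- an *anchor* $q_0\in\mathcal Q$;
- a real-valued *envelope* $G\ge\max(1,q_0)$, with $M=\int G\,d\mu<\infty$;
- a scale $\kappa\in(0,1]$ and a step size $s\in(0,1/12]$.

Put $\nu=\kappa G/M$, $L=1+\operatorname{arsinh}(M/\kappa)$ and $F_1\equiv0$. For $t=1,\dots,T$:

1. Publish $g_t=(q_0+\nu\sinh F_t)_+$ and the witnesses $f_{t,i}=\varphi(g_t,\min(q_i,G))$, $i\in[n]$.
2. Receive an index $I_t\in[n]$.
3. Set $F_{t+1}=F_t+s(f_{t,I_t}-\lambda_t)$, where $\lambda_t$ is the smallest number in $[0,2]$ for which $g_{t+1}$ integrates to one.

Return $\hat g=\frac1T\sum_t g_t$.

The number $\lambda_t$ exists because the integral of $g_{t+1}$ is continuous in $\lambda_t$, is at least $1$ at $\lambda_t=0$, and is at most $1$ at $\lambda_t=2$. Given its inputs, the forecaster sees the data only through the indices $I_t$.

**Oracle learner.** Let $\Delta_{t,i}=\langle p-g_t,f_{t,i}\rangle$. If $p$ were known, we would choose $I_t$ to maximize $\Delta_{t,i}$.

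**Our learner.** We choose $I_t$ by a private *selection strategy* instead. Fix an index $*$ with $\mathrm{TV}(p,q_*)=\mathrm{opt}$.

**Definition 3 (regret).** The average regret of a selection strategy is
$$R=\frac1T\sum_{t=1}^T(\Delta_{t,*}-\Delta_{t,I_t}).$$

### 2.2 Theoretical Analysis

The error depends on the regret, on the quality of the anchor, and on the quality of the envelope. We measure the last two by
$$\theta=\mathrm{TV}(p,q_0),\qquad \xi=p(q_*>G).$$

**Theorem 1.** *Suppose $T\ge L/s^2$. For every sequence $I_1,\dots,I_T$,*
$$\mathrm{TV}(p,\hat g)\le2\,\mathrm{opt}+\big(E-\mathrm{opt}^2\big)_+,\qquad E=2R_++4\xi+6s\kappa+52s\theta .$$

Lemma 1 and Theorem 1 are proved in Appendix B.

**Remark 1.** Two features keep the number of rounds small. First, the step size is multiplied by $\theta$, which is $O(\mathrm{opt}+\alpha)$ for a good anchor. Second, the term $-\mathrm{opt}^2$ absorbs a loss of order $s\cdot\mathrm{opt}$, up to $O(s^2)$. A step size of order $\sqrt\alpha$ is therefore enough, and only $O(L/\alpha)$ indices are released.

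## 3 Locally Private Selection

In the sequentially interactive local model, user $t$ holds $X_t\sim p$. She sends one report through a randomizer chosen from the earlier reports. The protocol is *$\varepsilon$-locally private* if each randomizer is $(\varepsilon,0)$-private as a function of that user's observation.

**Instantiating the learner.** Each user evaluates one witness, so choosing $I_t$ is a bandit problem. We use Tsallis regularization (Audibert and Bubeck, 2009) with implicit exploration (Neu, 2015).

**Definition 4 (local learner).** With $m$ users, run the forecaster with $q_0=q_1$, $G=1+\sum_iq_i$, $\kappa=1$, $T=m$ and $s=\sqrt{L/m}$. Put $u=\log(3/\beta)$, $\eta=m^{-1/2}$ and $\gamma=\sqrt{u/(nm)}$. In round $t$:

1. Let $w_t$ minimize $\eta\sum_{r<t}w\cdot z_r-2\sum_j\sqrt{w_j}$ over the probability simplex. Draw $I_t\sim w_t$.
2. User $t$ reports a bit $Y_t$ that equals $1$ with probability $\frac12+\frac\varepsilon5(f_{t,I_t}(X_t)-1)$.
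3. Set
$$\ell_t=\tfrac34-\tfrac12Y_t+\tfrac\varepsilon{10}\big(\langle g_t,f_{t,I_t}\rangle-1\big),\qquad z_{t,j}=\frac{\ell_t\,\mathbf 1\{I_t=j\}}{w_{t,j}+\gamma}.$$

**Statistical properties.**

**Proposition 1.** *There is an absolute constant $C$ such that, for $m\ge Cn\log(3/\beta)/(\alpha^2\varepsilon^2)$, this protocol is $\varepsilon$-locally private and $(0,\alpha,\beta)$-accurate.*

The proof is in Appendix C.

**Optimality.** For constant $\beta$, the number of users matches the lower bound of Gopi et al. (2020), which holds even when $p\in\mathcal Q$. The factor is optimal by Chan et al. (2014).

## 4 Centrally Private Selection

**Instantiating the learner.** In the central model, every released index consumes privacy. To keep $T$ small, we first find a good anchor and an envelope whose mass does not grow with $n$. We then select bettors in proportion to their wealth. The second and third steps below use the exponential mechanism of McSherry and Talwar (2007).

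**Definition 5 (central learner).** Let $\delta>0$, and put
$$\alpha_0=\alpha/60,\qquad\beta_0=\beta/4,\qquad s=a/1700,\qquad k=\lceil1/s\rceil .$$
The three steps use disjoint parts of the sample.

1. *Anchor.* Obtain $q_0$ from the $(\varepsilon,0)$-private factor-$3$ learner of Fact 3, with parameters $\alpha_0,\beta_0$.

2. *Envelope.* Let $\hat p$ be the empirical measure of $N=\lceil8\log(3n^{k+1}/\beta_0)/(\alpha_0\varepsilon)\rceil$ observations. For $J\in[n]^k$, put $G_J=1+q_0/\alpha_0+\sum_{r=1}^kq_{J_r}$. Draw $J$ with probability proportional to
$$\exp\Big(-\frac{\varepsilon N}2\max_i\hat p(q_i>G_J)\Big),$$
and set $G=G_J$.

3. *Betting.* Run the forecaster with $\kappa=\alpha_0$ and $T=\lceil L/s^2\rceil$. Put
$$\eta=\min\Big\{\alpha_0,\ \frac{\varepsilon}{12\sqrt{T\log(1/\delta)}}\Big\},\qquad b=\Big\lceil\frac{2\log(n/\beta_0)}{\eta\alpha_0T}\Big\rceil .$$
Start with $W_{0,i}=1$. In round $t$, take a fresh batch $S_t$ of $b$ observations and update
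$$W_{t,i}=W_{t-1,i}\exp\Big(\eta\sum_{X\in S_t}\big(f_{t,i}(X)-\langle g_t,f_{t,i}\rangle\big)\Big).$$
Then draw $I_t=i$ with probability proportional to $W_{t,i}$.

**Remark 2.** The witnesses are fixed before the batch is seen, but $I_t$ is drawn after the bets are settled. With this order, the regret bound depends only on the total number $bT$ of observations. The number of rounds need not grow with $n$.

**Computational complexity.** Step 2 enumerates $n^k$ tuples. It can be skipped by taking $G=1+\sum_iq_i$, for which $\xi=0$. This replaces $\log(1/\alpha)$ by $\log(n/\alpha)$ in Theorem 2. On a finite domain $\mathcal X$, a round of step 3 takes $O(n(b+|\mathcal X|))$ arithmetic operations and one monotone scalar root search.

**Statistical properties.**

**Theorem 2.** *The learner of Definition 5 is $(\varepsilon,\delta)$-private and $(\zeta,\alpha,\beta)$-accurate. Its sample size is*
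$$O\left(\frac{\log(n/\beta)}{\alpha^2}+\frac{\log(n/\beta)}{(\zeta+\sqrt\alpha)\,\alpha\varepsilon}\sqrt{\log\frac1\alpha\,\log\frac1\delta}\right).$$

The proof is in Appendix D.

**Optimality.** The dependence on $\zeta+\sqrt\alpha$ is necessary.

**Theorem 3.** *Suppose $\zeta+\sqrt\alpha\le1/160$, $n\ge\alpha^{-2}$ and $\delta\le\varepsilon\sqrt\alpha$. There is a class of at most $n$ densities for which every $(\varepsilon,\delta)$-private, $(\zeta,\alpha,1/100)$-accurate learner needs*
$$\Omega\left(\frac{\log n}{(\zeta+\sqrt\alpha)\,\alpha\varepsilon}\right)$$
*observations.*

The proof is in Appendix E. The term $\Omega(\log n/\alpha^2)$ is necessary even without privacy (see Aamand et al., 2026). Together, these give the lower bound stated in Section 1.2.

## 5 Generalization to Pure Privacy

For $\delta=0$, one option is to lower $\eta$ in Definition 5. Another is to draw the whole sequence of indices at once, in the spirit of the net mechanism of Blum, Ligett and Roth (2008). A sequence that leaves a profitable bet is then unlikely to be drawn, because appending that bet gives a much more likely sequence.

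**Proposition 2.** *There are $(\varepsilon,0)$-private, $(\zeta,\alpha,\beta)$-accurate learners with each of the sample sizes*
$$\text{(i)}\ \ O\Big(\frac{\log(n/\beta)}{\alpha^2}+\frac{\log(n/\beta)\log(1/\alpha)}{a^2\alpha\varepsilon}\Big),\qquad\text{(ii)}\ \ O\Big(\frac{\log(n/\beta)\log(1/\alpha)}{a\alpha\min(\varepsilon,\alpha)}\Big).$$

The proof is in Appendix F. For constant $\beta$, bound (i) is within a factor $\log(1/\alpha)$ of the lower bound when $\varepsilon$ or $\zeta$ is a positive constant. The same holds for bound (ii) when $\varepsilon\le\alpha$.

## 6 Discussion

### 6.1 The price of the optimal factor

If $\varepsilon\ge\sqrt{\alpha\log(1/\alpha)\log(1/\delta)}$, factor $2$ is attained privately with the non-private sample size, up to a constant. If $\varepsilon\le\sqrt\alpha$ and the conditions of Theorem 3 hold, factor $2$ needs $\Omega(\min\{\sqrt\alpha/\varepsilon,\ \alpha^{-1/2}\})$ times as many observations as factor $3$.

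For $\zeta=0$, the hard instances have $\mathrm{opt}\asymp\sqrt\alpha$. In these instances, the output must favor about $1/\alpha$ candidates at once, each by a margin of order $\alpha$. This matches, up to a logarithm, the number of indices that our learner releases.

### 6.2 Remaining gaps

The privacy terms in Theorems 2 and 3 differ by $\sqrt{\log(1/\alpha)\log(1/\delta)}$. Under pure privacy with $\zeta=0$, a polynomial gap remains for $\alpha\ll\varepsilon\ll1$. Theorem 3 does not cover classes with fewer than $\alpha^{-2}$ candidates.

## 7 Conclusion

Betting on predictable witnesses gives private hypothesis selection with the optimal factor $2$. In the local model, this factor needs no more users than any larger constant factor, up to constants. In the central model, it raises the exponent of $1/\alpha$ in the privacy cost from $1$ to $3/2$. It remains open whether these sample sizes can be combined with nearly linear running time, or with few rounds of local interaction.

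## Appendix A: Additional Background

**Fact 1 (Ville's inequality).** A nonnegative supermartingale that starts at $1$ ever reaches $1/\beta$ with probability at most $\beta$.

**Fact 2 (composition; Dwork, Rothblum and Vadhan, 2010).** An adaptive composition of $T$ mechanisms, each $(\varepsilon_0,0)$-private, is $(T\varepsilon_0,0)$-private. For $\delta>0$, it is also $\big(\varepsilon_0\sqrt{2T\log(1/\delta)}+T\varepsilon_0(e^{\varepsilon_0}-1),\ \delta\big)$-private. In our parameter range, it is therefore $(\varepsilon,\delta)$-private when $\varepsilon_0\le\varepsilon/\sqrt{8T\log(1/\delta)}$.

**Fact 3 (Aden-Ali, Ashtiani and Kamath, 2021).** There is an $(\varepsilon,0)$-private learner that uses $O(\log(n/\beta)(\alpha^{-2}+(\alpha\varepsilon)^{-1}))$ observations and returns $q_0\in\mathcal Q$. With probability at least $1-\beta$, it satisfies $\mathrm{TV}(p,q_0)\le3\,\mathrm{opt}+\alpha$.

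**Fact 4 (Jiang, Munagala and Wang, 2020).** Let finitely many voters each rank $n$ candidates, and let $k\ge1$. There is a nonempty committee of at most $k$ candidates such that no candidate is ranked above the whole committee by more than a fraction $32/k$ of the voters.

There are finitely many committees, so Fact 4 extends to voters with nonnegative real weights by rational approximation.

**Fact 5 (Tsallis regret; see Abernethy, Lee and Tewari, 2015).** For any vectors $z_t\in[0,\infty)^n$, the weights $w_t$ of Definition 4 satisfy, for every $i$,
$$\sum_t(w_t\cdot z_t-z_{t,i})\le\frac{2\sqrt n}\eta+\eta\sum_t\sum_jw_{t,j}^{3/2}z_{t,j}^2 .$$

**Fact 6 (Dwork et al., 2015).** Let a $(\tau/2,0)$-private algorithm output a $[0,1]$-valued function from $N\ge12\log(4/\beta)/\tau^2$ i.i.d. observations. With probability at least $1-\beta$, the empirical and population means of this function differ by at most $\tau$.

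## Appendix B: Proof of Theorem 1

### B.1 Proof of Lemma 1

At a point where $g\ge q$, we have $(p-g)_+-|p-q|\le0$. We also have $(p-g)f\ge0$, because $f=0$ unless $g=0$.

At a point where $g<q$, the expression $(p-g)_+-|p-q|$ equals

- $p-q$, if $p\le g$;
- $2p-g-q$, if $g\le p\le q$;
- $q-g$, if $p\ge q$.

In each case it is at most
$$p(2-g/q)-q=(p-g)f-(q-g)^2/q .$$
Integrating over the whole space gives
$$\mathrm{TV}(p,g)-2\,\mathrm{TV}(p,q)\le\langle p-g,f\rangle-\int_{q>g}\frac{(q-g)^2}q\,d\mu .$$
By Cauchy–Schwarz, the last integral is at least $\mathrm{TV}(q,g)^2$. This proves (1).

Next, $f\ge1$ on $\{q>g\}$ and $f=0$ on $\{q<g\}$, so $\mathrm{TV}(q,g)\le\langle q-g,f\rangle$. Since $0\le f\le2$, we have $\langle q-p,f\rangle\le2\,\mathrm{TV}(p,q)$. These two bounds give (2). ∎

### B.2 A potential for the forecaster

For a bounded function $F$ and a probability measure $P$, define
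$$\psi_x(z)=\int_0^z\max\{\nu(x)\sinh v,\,-q_0(x)\}\,dv\ \ge0,$$
$$\Lambda_P(F)=\int\psi_x(F(x))\,d\mu(x)+\langle q_0,F\rangle-\int F\,dP .$$

**Lemma 2.** *For every sequence of indices, $|F_t|\le L$ everywhere. For every probability measure $P$, with $f=f_{t,I_t}$,*
$$\Lambda_P(F_{t+1})-\Lambda_P(F_t)\le-s\Big(\int f\,dP-\langle g_t,f\rangle\Big)+3s^2\big(\kappa+2\,\mathrm{TV}(g_t,q_0)\big).\tag{3}$$

*Proof.* If $F_t(x)\ge L-1$, then $g_t(x)\ge G(x)>0$. Hence $f(x)=0$, and $F$ does not increase at $x$. If $F_t(x)\le-(L-1)$, then $g_t(x)=0$. Hence $f(x)=2$, and $F$ does not decrease at $x$. Each increment has size at most $2s\le1$, so $|F_t|\le L$ by induction.

Fix $x$ and put $H(z)=\nu(x)+|\psi_x'(z)|$. Since $\cosh z\le1+|\sinh z|$, we have $0\le\psi_x''\le H$ almost everywhere. Thus $|H'|\le H$ almost everywhere, and $H(z+v)\le e^{|v|}H(z)$. For $|v|\le2s$, Taylor's formula and the bound $2e^{2s}\le3$ give
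$$\psi_x(z+v)\le\psi_x(z)+\psi_x'(z)v+3s^2H(z).$$
Take $z=F_t(x)$ and $v=s(f(x)-\lambda_t)$, and note that $\psi_x'(F_t(x))=g_t(x)-q_0(x)$. Integration gives (3). The constant $\lambda_t$ cancels because $g_t$ and $P$ both have mass one. ∎

### B.3 Completing the proof

We have $\Lambda_p(F_1)=0$ and $\Lambda_p(F_{T+1})\ge\langle q_0-p,F_{T+1}\rangle\ge-2L\theta$. Sum (3) with $P=p$ and divide by $sT$. Using $T\ge L/s^2$ and the definition of $R$, we obtain
$$\frac1T\sum_t\langle p-g_t,f_{t,*}\rangle\le R_++2s\theta+3s\kappa+\frac{6s}T\sum_t\mathrm{TV}(g_t,q_0).\tag{4}$$
The rest of the proof uses only (4), the form of $f_{t,*}$, and the fact that each $g_t$ is a density. Put
$$V=\frac1T\sum_t\langle p-g_t,\varphi(g_t,q_*)\rangle,\qquad D=\frac1T\sum_t\mathrm{TV}(g_t,q_*).$$

The function $\varphi(g_t,q_*)-f_{t,*}$ takes values in $[0,2]$ and vanishes outside $\{q_*>G\}$. So $V$ exceeds the left side of (4) by at most $2\xi$.

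By (2), $D\le2\,\mathrm{opt}+V$. Also $\mathrm{TV}(g_t,q_0)\le\mathrm{TV}(g_t,q_*)+\mathrm{opt}+\theta$, and $\mathrm{opt}\le\theta$ because $q_0\in\mathcal Q$. Therefore
$$V\le R_++2\xi+2s\theta+3s\kappa+6s(4\theta+V)=E/2+6sV .$$
Since $6s\le1/2$ and $E\ge0$, it follows that $V\le E$.

If $D\le\mathrm{opt}$, convexity and the triangle inequality give $\mathrm{TV}(p,\hat g)\le2\,\mathrm{opt}$. Otherwise, average (1) over $t$ and apply Jensen's inequality:
$$\mathrm{TV}(p,\hat g)\le2\,\mathrm{opt}+V-D^2\le2\,\mathrm{opt}+E-\mathrm{opt}^2 .\qquad∎$$

## Appendix C: Proof of Proposition 1

Each value of $Y_t$ has probability in $[\frac12-\frac\varepsilon5,\frac12+\frac\varepsilon5]$. The ratio of the endpoints is at most $e^\varepsilon$, which proves privacy.

We have $\ell_t\in[0,1]$. Its mean, given the past and $I_t=i$, is $\bar\ell_{t,i}=\frac12-\frac\varepsilon{10}\Delta_{t,i}$. Hence
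$$\frac{\varepsilon m}{10}R=\sum_t(\bar\ell_{t,I_t}-\ell_t)+\sum_t(\ell_t-z_{t,*})+\sum_t(z_{t,*}-\bar\ell_{t,*}).$$
We bound each sum with failure probability $e^{-u}=\beta/3$. For large $C$, we have $m\ge nu\ge n$.

*First sum.* By the Azuma–Hoeffding inequality, it is at most $\sqrt{mu/2}$.

*Second sum.* Write $w=w_{t,I_t}$. Since $\ell_t-w_t\cdot z_t\le\gamma/(w+\gamma)$, Fact 5 bounds this sum by $2\sqrt{nm}+\sum_tB_t$, where
$$B_t=\frac{\eta w^{3/2}}{(w+\gamma)^2}+\frac\gamma{w+\gamma}.$$
We have $0\le B_t\le\eta/\sqrt\gamma+1\le2$, and the conditional mean of $B_t$ is at most $\eta\sqrt n+\gamma n$. Since $e^{B_t/2}\le1+B_t$, Fact 1 gives
$$\sum_tB_t\le2m(\eta\sqrt n+\gamma n)+2u .$$

*Third sum.* Let $y=\gamma\ell_t\mathbf 1\{I_t=*\}/w_{t,*}$. Then $\gamma z_{t,*}\le y/(1+y)\le\log(1+y)$. The conditional mean of $e^{\gamma z_{t,*}}$ is therefore at most $1+\gamma\bar\ell_{t,*}\le e^{\gamma\bar\ell_{t,*}}$. By Fact 1, the sum is at most $u/\gamma$.

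The three bounds add up to at most $10\sqrt{nmu}$, so $R\le100\sqrt{nu/m}/\varepsilon$. Here $\xi=0$, $\theta\le1$ and $s=O(\sqrt{\log n/m})$. For large $C$, we get $s\le1/12$ and $E\le2R_++58s\le\alpha$. Theorem 1 completes the proof. ∎

## Appendix D: Proof of Theorem 2

### D.1 Privacy and sample size

Step 1 is $(\varepsilon,0)$-private by Fact 3. Step 2 is $(\varepsilon,0)$-private because one observation changes each exponent by at most $\varepsilon/2$.

In step 3, fix $q_0$, $G$ and $I_1,\dots,I_{t-1}$. These determine all forecasts and witnesses up to round $t$. Replacing one observation changes each $\log W_{t,i}$ by at most $2\eta$, so the draw of $I_t$ is $(4\eta,0)$-private. By Fact 2, the whole sequence is $(\varepsilon,\delta)$-private. Each observation is used in only one step, and $\hat g$ is a function of the three outputs. Hence the learner is $(\varepsilon,\delta)$-private.

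The mass $M=1+1/\alpha_0+k=O(1/\alpha)$ does not depend on the data. Thus
$$L=O(\log(1/\alpha)),\qquad T=O(\log(1/\alpha)/a^2)=O(\alpha^{-2}).$$
Step 2 uses $O(\log(n/\beta)/(a\alpha\varepsilon))$ observations. Step 3 uses $bT\le T+2\log(n/\beta_0)/(\eta\alpha_0)$. Adding the cost of step 1 gives the stated sample size.

### D.2 The envelope

**Lemma 3.** *Given $q_0$, with probability at least $1-\beta_0$, we have $\xi\le9\alpha_0+128s\theta$.*

*Proof.* Let $A_{J,i}=\{q_i>G_J\}$. Let $v=(p-q_0)_+$, which has mass $\theta$.

Each point $x$ ranks the candidates by the values $q_i(x)$, with ties broken by index. Weight each ranking by its $v$-mass. Fact 4 gives a tuple $J^\circ$ with $v(A_{J^\circ,i})\le32\theta/k$ for all $i$. On $A_{J^\circ,i}$ we have $q_0\le\alpha_0q_i$, so $q_0(A_{J^\circ,i})\le\alpha_0$. Since $p\le q_0+v$,
$$\max_ip(A_{J^\circ,i})\le\alpha_0+32s\theta .$$

By the multiplicative Chernoff bounds, except with probability $2n^{k+1}e^{-N\alpha_0/8}$, every set $A=A_{J,i}$ satisfies
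$$\hat p(A)\le2p(A)+\alpha_0,\qquad p(A)\le2\hat p(A)+\alpha_0 .$$
Except with probability $n^ke^{-\varepsilon N\alpha_0/2}$, the selected $J$ satisfies
$$\max_i\hat p(A_{J,i})\le\max_i\hat p(A_{J^\circ,i})+\alpha_0 .$$
The two failure probabilities add up to at most $\beta_0$. Outside these events,
$$\xi\le2\big(2(\alpha_0+32s\theta)+2\alpha_0\big)+\alpha_0=9\alpha_0+128s\theta.\qquad∎$$

### D.3 The regret

**Lemma 4.** *Given $q_0$ and $G$, with probability at least $1-2\beta_0$,*
$$R\le\eta+\frac{2\log(n/\beta_0)}{\eta bT}\le2\alpha_0 .$$

*Proof.* Let $\mathcal F_t$ be generated by the batches and indices up to round $t$. The witnesses $f_{t,i}$ and the numbers $\Delta_{t,i}$ are $\mathcal F_{t-1}$-measurable. Hoeffding's lemma gives, for either sign,
$$\mathbb E\big[(W_{t,i}/W_{t-1,i})^{\pm1}\mid\mathcal F_{t-1}\big]\le\exp(\pm\eta b\Delta_{t,i}+\eta^2b/2).\tag{5}$$

Let $Z_t=\sum_iW_{t,i}$. Average first over $I_t$, which has probabilities $W_{t,i}/Z_t$, and then over the batch:
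$$\mathbb E\big[Z_te^{-\eta b\Delta_{t,I_t}}\mid\mathcal F_{t-1}\big]=\sum_ie^{-\eta b\Delta_{t,i}}\,\mathbb E[W_{t,i}\mid\mathcal F_{t-1}]\le Z_{t-1}e^{\eta^2b/2}.$$
By this inequality and by (5) with the negative sign, the processes
$$K_t=\frac{Z_t}n\exp\Big(-\eta b\sum_{r\le t}\Delta_{r,I_r}-\frac{\eta^2bt}2\Big),\qquad K'_t=\frac1{W_{t,*}}\exp\Big(\eta b\sum_{r\le t}\Delta_{r,*}-\frac{\eta^2bt}2\Big)$$
are nonnegative supermartingales that start at $1$.

By Fact 1, $K_TK_T'\le\beta_0^{-2}$ with probability at least $1-2\beta_0$. Since $Z_T\ge W_{T,*}$, we also have $K_TK'_T\ge n^{-1}\exp(\eta bT(R-\eta))$. Taking logarithms gives the first inequality. The second follows from the choice of $\eta$ and $b$. ∎

### D.4 Completing the proof

With probability at least $1-\beta$, we have $\theta\le3\,\mathrm{opt}+\alpha_0$ and the conclusions of Lemmas 3 and 4. Since $s=a/1700$ and $a\le2$,
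$$E\le41\alpha_0+564s\theta\le42\alpha_0+a\cdot\mathrm{opt}.$$
Moreover, $\sqrt\alpha\cdot\mathrm{opt}-\mathrm{opt}^2\le\alpha/4$. Therefore
$$E-\mathrm{opt}^2\le\zeta\,\mathrm{opt}+\tfrac{42}{60}\alpha+\tfrac14\alpha\le\zeta\,\mathrm{opt}+\alpha,$$
and Theorem 1 gives the accuracy claim. ∎

## Appendix E: Proof of Theorem 3

The symbols $k$, $\gamma$, $u$ and $v$ are redefined in this appendix.

### E.1 The class

Put
$$h=\alpha/a\le\sqrt\alpha,\qquad k=\lfloor(160a)^{-2}\rfloor,\qquad\gamma=k^{-1/2},\qquad d=\lfloor\log_2(n/k)\rfloor .$$
The assumptions give $k\asymp a^{-2}$, $160a\le\gamma\le1$, $\delta\le\varepsilon\gamma$ and $d\ge\frac12\log_2n$.

Let $\mu$ be uniform on $[d]\times\{\pm1\}^k\times[0,1]$, and write its points as $(r,x,y)$. The class consists of the $k2^d\le n$ densities
$$q_{j,\sigma}(r,x,y)=1+h\sigma_rx_j,\qquad j\in[k],\quad\sigma\in\{\pm1\}^d .$$
For a matrix $v\in[-\gamma,\gamma]^{d\times k}$ with rows $v_r$, let
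$$p_v(r,x,y)=1+h\sin(v_r\cdot x).$$
This is a density because the sine is odd.

Fix a private, accurate learner with sample size $m$. Given its output $\hat g$, let $u$ be $(\hat g-1)/h$ clipped to $[-1,1]$. Define $u_{rj}=\mathbb E_{x,y}[u(r,x,y)x_j]$, with $x$ and $y$ uniform. Bessel's inequality gives $\sum_ju_{rj}^2\le1$ for each $r$. With $\operatorname{sign}(0)=1$, put
$$c_j=\frac1d\sum_r\operatorname{sign}(v_{rj})\,u_{rj},\qquad\rho_j=\frac1d\sum_r|\sin v_{rj}|\prod_{j'\ne j}\cos v_{rj'}\ \ge0 .$$
By Jensen's inequality, $\sum_jc_j^2\le1$.

### E.2 Accuracy forces correlation

**Lemma 5.** *Fix $v$ and $j$. If the sample is drawn from $p_v$, then $c_j\ge\rho_j-8a$ with probability at least $0.99$.*

*Proof.* Let $q=q_{j,\sigma}$ with $\sigma_r=\operatorname{sign}(v_{rj})$. For $z\in[-1,1]$ and $e\in\{\pm1\}$, we have $|z-e|=1-ez$. Therefore
$$\tau:=\mathrm{TV}(p_v,q)=\tfrac h2(1-\rho_j),\qquad\mathrm{TV}(\hat g,q)\ge\tfrac h2(1-c_j).\tag{6}$$

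*A hidden target.* Split $[0,1]$ into $K$ equal intervals. A *cell* is the product of a point $(r,x)$ and one interval. In each cell, independently, choose an arc by a uniform cyclic shift, and define a random density $p$ as follows.

- If $q=1+h$ on the cell, the arc has relative length $p_v/q$. Set $p=q$ on the arc and $p=0$ off it.
- If $q=1-h$ on the cell, the arc has relative length $\alpha/2$. Set $p=q+2(p_v-q)/\alpha$ on the arc and $p=q$ off it.

Every cell has the same mass under $p$ and $p_v$, and this mass is at most $1/K$. Also $\mathbb Ep=p_v$ pointwise, and $\mathrm{TV}(p,q)=\tau$ for every choice of arcs.

Draw the sample from $p$. With probability at least $1-m^2/K$, its points lie in distinct cells. Given distinct cells, and after averaging over the arcs, the points are independent and uniform in their cells. So the law of the sample is within $m^2/K$ of $p_v^{\otimes m}$ in total variation.

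*The error on the hidden target.* Fix a number $g\ge0$ and a point of the domain. In a cell of the first kind,
$$\mathbb E\min(g,p)=p_v-\frac{p_v}q(q-g)_+,\qquad\text{and}\qquad\frac{p_v}q\ge1-2h .$$
In a cell of the second kind,
$$\mathbb E\min(g,p)\le q-(q-g)_++\alpha g/2 .$$
Hence every fixed density $g$ satisfies
$$\mathbb E\int\min(g,p)\,d\mu\le1-\tau-(1-2h)\,\mathrm{TV}(g,q)+\alpha/2 .\tag{7}$$

Now condition on the sample and on $\hat g$. The arcs in unvisited cells are still independent, with their original laws. Their total contribution to $\int\min(\hat g,p)\,d\mu$ has variance at most $1/K$, and its mean is at most the right side of (7) with $g=\hat g$. The visited cells contribute at most $m/K$. By Chebyshev's inequality, with probability tending to one as $K\to\infty$,
$$\mathrm{TV}(p,\hat g)=1-\int\min(\hat g,p)\,d\mu\ge\tau+(1-2h)\,\mathrm{TV}(\hat g,q)-\alpha .$$

*Using accuracy.* Since $\mathrm{opt}\le\tau$ for the target $p$, we have $\mathrm{TV}(p,\hat g)\le(2+\zeta)\tau+\alpha$ with probability at least $0.99$. Thus the event
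$$(1-2h)\,\mathrm{TV}(\hat g,q)\le(1+\zeta)\tau+2\alpha$$
has probability at least $0.99-o(1)$. This event depends only on $\hat g$. Letting $K\to\infty$ shows that it has probability at least $0.99$ under $p_v^{\otimes m}$.

On this event, (6) gives $(1-2h)(1-c_j)\le(1+\zeta)(1-\rho_j)+4a$. Since $c_j\ge-1$ and $\rho_j\ge0$,
$$c_j\ge\rho_j-4h-\zeta-4a\ge\rho_j-8a.\qquad∎$$

Now draw the entries of $v$ independently and uniformly from $[-\gamma,\gamma]$, and then draw $X_1,\dots,X_m$ from $p_v$. For $|z|\le1$, we have $|\sin z|\ge\frac56|z|$ and $\cos z\ge1-z^2/2$. So
$$\mathbb E\rho_j\ge\tfrac5{12}\gamma\,(1-\gamma^2/6)^{k-1}\ge\gamma/3 .$$
By Lemma 5, and Cauchy–Schwarz on the failure event,
$$\mathbb Ec_j\ge0.99\,\mathbb E\rho_j-8a-0.1\,(\mathbb Ec_j^2)^{1/2}.$$
We have $8a\le\gamma/20$ and $\sum_j(\mathbb Ec_j^2)^{1/2}\le\sqrt k=k\gamma$. Summing over $j$ gives
$$\sum_{r,j}\mathbb E[\operatorname{sign}(v_{rj})\,u_{rj}]=d\sum_j\mathbb Ec_j\ge\frac{dk\gamma}{10}.\tag{8}$$

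### E.3 Privacy limits correlation

Let $\omega(z)=\gamma-|z|$, which vanishes at $\pm\gamma$. The function $v\mapsto\mathbb E[u_{rj}\mid v]$ is smooth, so integration by parts gives
$$\mathbb E[\operatorname{sign}(v_{rj})\,u_{rj}]=\mathbb E\big[\omega(v_{rj})\,\partial_{v_{rj}}\mathbb E[u_{rj}\mid v]\big].$$
Differentiating the likelihood $\prod_tp_v(X_t)$ shows that the left side of (8) equals $\sum_{t=1}^m\mathbb EA(u,X_t)$, where
$$A\big(u,(r,x,y)\big)=\frac{h\cos(v_r\cdot x)}{p_v(r,x,y)}\sum_j\omega(v_{rj})\,u_{rj}\,x_j .$$
For fixed $u$ and $v$, and $X\sim p_v$, this statistic has three properties:

- $\mathbb EA(u,X)=0$, because $p_vA$ is odd in $x$.
- $\mathbb E|A(u,X)|\le h\gamma$, by Cauchy–Schwarz and $\sum_ju_{rj}^2\le1$.
- $|A|\le2h\gamma\sqrt k=2h$.

Fix $v$ and $t$. Let $u'$ be computed from the sample with $X_t$ replaced by an independent copy. Write $A=A(u,X_t)$ and $A'=A(u',X_t)$. Since $u'$ is independent of $X_t$, we have $\mathbb EA'_+=\mathbb EA'_-\le h\gamma/2$.

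Apply the privacy inequality to tail events and integrate over $[0,2h]$. This gives
$$\mathbb EA_+\le e^\varepsilon\,\mathbb EA'_++2h\delta,\qquad\mathbb EA_-\ge e^{-\varepsilon}\,\mathbb EA'_--2h\delta .$$
Thus $\mathbb EA\le h\gamma\sinh\varepsilon+4h\delta\le6\varepsilon h\gamma$. Comparing with (8),
$$m\ge\frac{dk}{60\,\varepsilon h}=\Omega\Big(\frac{\log n}{a\alpha\varepsilon}\Big).\qquad∎$$

## Appendix F: Proof of Proposition 2

**Part (i).** Use Definition 5 with $\eta=\min\{\alpha_0,\varepsilon/(4T)\}$. By the first part of Fact 2, step 3 is $(\varepsilon,0)$-private. The accuracy proof in Appendix D is unchanged. The sample size follows from $T=O(\log(1/\alpha)/a^2)$.

**Part (ii).** Keep steps 1 and 2 of Definition 5, and take $\kappa=\alpha_0$. For a finite word $w$ over $[n]$, including the empty word, let $F_w$, $g_w$ and $f_{w,i}$ be the forecaster's state, density and witnesses after it receives $w$. Put
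$$\varepsilon_1=\min\{\varepsilon,\alpha_0/4\},\qquad B=\frac{\log(2n/\beta_0)}{s\alpha_0},\qquad N'=\Big\lceil\max\Big\{\frac{4BL}{\varepsilon_1},\ \frac{48\log(4/\beta_0)}{\alpha_0^2}\Big\}\Big\rceil .$$
Let $\hat p$ be the empirical measure of $N'$ fresh observations. Draw a word from
$$\pi(w)\ \propto\ (2n)^{-|w|}\exp\big(-B\Lambda_{\hat p}(F_w)\big),$$
and return $g_w$. The normalizing sum is finite because $\Lambda_{\hat p}(F_w)\ge-2L$ and $\sum_w(2n)^{-|w|}=2$. The total sample size is as stated in (ii).

*Privacy.* By Lemma 2, one observation changes $\Lambda_{\hat p}(F_w)$ by at most $2L/N'$, whatever the length of $w$. So the draw is $(4BL/N',0)$-private, and hence $(\varepsilon_1,0)$-private.

*Accuracy.* Call $w$ *bad* if
$$\int f_{w,*}\,d\hat p-\langle g_w,f_{w,*}\rangle>\alpha_0+3s\big(\kappa+2\,\mathrm{TV}(g_w,q_0)\big).$$
Let $w'$ be $w$ followed by the index $*$. If $w$ is bad, then (3) with $P=\hat p$ gives $\Lambda_{\hat p}(F_{w'})\le\Lambda_{\hat p}(F_w)-s\alpha_0$. Therefore
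$$\pi(w')\ge\frac{e^{Bs\alpha_0}}{2n}\,\pi(w)=\frac{\pi(w)}{\beta_0}.$$
The map $w\mapsto w'$ is injective, so the bad words have total probability at most $\beta_0$.

The function $f_{w,*}/2$ is an $(\varepsilon_1,0)$-private function of these $N'$ observations. By Fact 6 with $\tau=\alpha_0/2$, the empirical and population means of $f_{w,*}$ differ by at most $\alpha_0$, except with probability $\beta_0$. So, with probability at least $1-2\beta_0$,
$$\langle p-g_w,f_{w,*}\rangle\le2\alpha_0+3s\kappa+6s\,\mathrm{TV}(g_w,q_0).$$
This implies (4) for the single density $g_w$, with $2\alpha_0$ in place of $R_+$. The argument that follows (4), and then Section D.4, give $\mathrm{TV}(p,g_w)\le(2+\zeta)\,\mathrm{opt}+\alpha$ with overall probability at least $1-\beta$. ∎
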